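\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of the Restricted Isometry Lower Bound for Subsampled Fourier Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Fourier matrix of the group $\F_p^n$, and let $N=p^n$.
Rao, and independently B{\l}asiok, Lopatto, Luh, and Marcinek, showed that for a wide range of $k$, a random sample of its rows needs size $\Omega(k\log k\log N/\log p)$ to have the restricted isometry property of order $k$.
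We give a short proof that involves no counting of subspaces and no splitting according to the dimension of their intersections.
These steps are replaced by one application of Jensen's inequality to a random basis.
The proof also removes the assumption that $k$ is at least polylogarithmic in $N$.
\end{abstract}
\maketitle

\section{Introduction}

For $0\le\eps<1$, a matrix $M\in\C^{q\times N}$ has the $(k,\eps)$-restricted isometry property of Cand\`es and Tao~\cite{CT05} when
\[
(1-\eps)\|v\|_2^2\le\|Mv\|_2^2\le(1+\eps)\|v\|_2^2
\]
holds for every $k$-sparse $v$, that is, every $v$ with at most $k$ non-zero coordinates.
A non-zero $k$-sparse vector in the kernel of $M$ rules out this property for every $\eps$ and every scaling of $M$.

A basic question in compressed sensing is how many random rows of a Fourier matrix are needed for the property to hold after scaling by $q^{-1/2}$.
For fixed $\eps$, the upper bound $O(k\log^6N)$ of Cand\`es and Tao~\cite{CT06} was lowered in~\cite{RV08,CGV13,B14}, and then to $O(k\log^2k\log N)$ by Haviv and Regev~\cite{HR17}.
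A recent preprint of Burstein, Iosevich, and Krause~\cite{BIK26} obtains $O(k\log(2k)\log(2N/k))$.

As for lower bounds, Bandeira, Lewis, and Mixon~\cite{BLM18} proved $\Omega(k\log N)$.
For the group $\F_p^n$, Rao~\cite{R19} raised this to $\Omega(k\log k\log N/\log p)$, showing that fewer rows fail with constant probability when $k=\Omega(\log^2N)$ and $k\le N^{1/3}$.
We give a simpler proof of Rao's theorem, in the following stronger form.

\begin{theorem}\label{thm:informal}
Let $p$ be a prime, let $N=p^n$, and let $k=p^d$ with $1<k\le N^{1/3}$.
Let $M$ consist of $q$ independent uniformly random rows of the Fourier matrix of $\F_p^n$, where
\[
q\le\frac{k\log k\log N}{6\log p}.
\]
With probability at least $1-dN^{-1/3}$, the kernel of $M$ contains a non-zero $k$-sparse vector, and so no multiple of $M$ has the $(k,\eps)$-restricted isometry property for any $\eps$.
\end{theorem}

This probability is always at least $1/2$, and it tends to $1$ as $N\to\infty$.
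We take $k$ to be a power of $p$ throughout, as is implicit in~\cite{R19}, where $\log_pk$ is the dimension of a subspace.
Any other $k>p$ can be rounded down, at the cost of a factor of at most $2p$ in the number of rows.
Section~\ref{sec:main} proves a bound valid for all $d$ and $q$, and ends by recovering the explicit constants of~\cite{R19}.

The proof applies the second moment method to indicator vectors of graphs of linear maps on $\F_p^d$.
The correlation between two graphs is governed by the fraction of non-zero vectors on which the two maps agree.
We estimate this fraction by testing the maps on a random basis.
On a basis, the values of a random linear map are independent, so the second moment is bounded by the moment generating function of a binomial random variable.

\subsection{Related Work}

Indicators of subgroups are already the obstruction in~\cite{BLM18}.
Rao~\cite{R19} counts subspaces to construct a large family with small pairwise intersections, and then combines coupon collector estimates by inclusion-exclusion.

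The closest argument to ours, and the simplest earlier one that we know, is that of B{\l}asiok, Lopatto, Luh, Marcinek, and Rao~\cite{BLLMR23}.
They keep each row independently and prove the bound $\Omega(k\log k\log(N/k))$ for $p=2$ and $\min(k,N/k)\ge(\log_2N)^{12}$, noting that the method extends to other primes.
They take a second moment over all $d$-dimensional subspaces.
To bound it, they estimate the size of the Grassmannian and the number of pairs with each intersection dimension, split the resulting sum at a cutoff, and treat the two ranges separately.

We take the second moment strategy from~\cite{BLLMR23}, and Claims~\ref{claim:kernel} and~\ref{claim:pair} below have direct counterparts there.
Our contribution is to restrict to graphs, the standard affine chart of the Grassmannian, and to replace the rest of the analysis by Claim~\ref{claim:basis}.
The device used in that claim, writing a statistic as an average of sums of independent variables and applying convexity, goes back to Hoeffding's treatment of $U$-statistics~\cite[Section~5]{H63}.
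No result from these papers is assumed.

\section{Notation}

Logarithms without a subscript are natural.
Fix a prime $p$ and integers $1\le d\le n$ and $q\ge1$, and put $N=p^n$, $k=p^d$, and $\omega=e^{2\pi i/p}$.
The Fourier matrix $A$ has entries $A_{r,v}=\omega^{\langle r,v\rangle}$ for $r,v\in\F_p^n$.
We write $Q=(r_1,\ldots,r_q)$ for a sequence of independent uniform elements of $\F_p^n$, and $A_Q$ for the matrix formed by the corresponding rows of $A$.

For a subspace $V\subseteq\F_p^n$, let $\one_V\in\C^N$ be its indicator vector, and let $V^\perp$ be the set of $r$ with $\langle r,v\rangle=0$ for all $v\in V$.
A uniform $r$ lies in $V^\perp$ with probability $1/|V|$.

\begin{definition}
Let $\cL$ be the set of linear maps $\F_p^d\to\F_p^{n-d}$.
For $L\in\cL$, let
\[
V_L=\{(u,Lu):u\in\F_p^d\}\qquad\text{and}\qquad\theta(L)=\frac{|\ker L|-1}{k-1}.
\]
Thus the \emph{graph} $V_L$ is a subspace of $\F_p^n$ with $k$ elements, and $\theta(L)$ is the fraction of non-zero vectors that $L$ sends to zero.
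Let $E_L$ be the event that no element of $Q$ lies in $V_L^\perp$.
\end{definition}

\section{Proof of Main Result}\label{sec:main}

Theorem~\ref{thm:informal} will follow by substitution into the next bound.

\begin{theorem}\label{thm:main}
The kernel of $A_Q$ contains the indicator vector of a subspace with $k$ elements with probability at least
\[
\left(1+\frac kN\exp\left(\frac{q}{d(k-1)}\right)\right)^{-d}.
\]
\end{theorem}

We first recall when the indicator of a subspace lies in the kernel.

\begin{claim}\label{claim:kernel}
Every subspace $V$ satisfies $A\one_V=|V|\one_{V^\perp}$.
In particular, $A_Q\one_{V_L}=0$ on the event $E_L$.
\end{claim}
\begin{proof}
The entry of $A\one_V$ at $r$ is $\sum_{v\in V}\omega^{\langle r,v\rangle}$, which equals $|V|$ if $r\in V^\perp$.
Otherwise $\langle r,v\rangle$ takes each value in $\F_p$ equally often, and the sum is zero.
\end{proof}

It is therefore enough that one of the events $E_L$ occurs.
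The next claim bounds their correlations.

\begin{claim}\label{claim:pair}
For all $L,L'\in\cL$, equal or not, we have $\Pr[E_L]=(1-1/k)^q$ and
\[
\Pr[E_L\cap E_{L'}]\le\left(1-\frac1k\right)^{2q}\exp\left(\frac{q\,\theta(L-L')}{k-1}\right).
\]
\end{claim}
\begin{proof}
A uniform $r$ is orthogonal to any one graph with probability $1/k$, which gives the first statement.
It is orthogonal to both $V_L$ and $V_{L'}$ with probability
\[
\frac1{|V_L+V_{L'}|}=\frac{|V_L\cap V_{L'}|}{k^2}=\frac{|\ker(L-L')|}{k^2}.
\]
Hence it is orthogonal to neither with probability
\[
1-\frac2k+\frac{|\ker(L-L')|}{k^2}=\left(1-\frac1k\right)^2\left(1+\frac{\theta(L-L')}{k-1}\right).
\]
Take the $q$th power and use $1+x\le e^x$.
\end{proof}

It remains to average this bound over pairs, and this is where the random basis is used.

\begin{claim}\label{claim:basis}
If $D$ is uniform in $\cL$, then for every real $t$,
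\[
\E\,e^{td\,\theta(D)}\le\left(1+\frac kN\,e^t\right)^d.
\]
\end{claim}
\begin{proof}
Let $u_1,\ldots,u_d$ be a uniformly random ordered basis of $\F_p^d$, independent of $D$, and let $Z$ be the number of $j$ with $Du_j=0$.
By symmetry each $u_j$ is a uniform non-zero vector, so $\E[Z\mid D]=d\,\theta(D)$.
On the other hand, for any fixed basis the vectors $Du_1,\ldots,Du_d$ are independent and uniform in $\F_p^{n-d}$, so $Z$ is binomial with $d$ trials and success probability $k/N$.
By Jensen's inequality,
\[
\E\,e^{td\,\theta(D)}=\E\,e^{t\,\E[Z\mid D]}\le\E\,e^{tZ}=\left(1-\frac kN+\frac kN\,e^t\right)^d.\qedhere
\]
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the number of $L\in\cL$ for which $E_L$ occurs, and put $t=q/(d(k-1))$.
If $L$ and $L'$ are independent and uniform in $\cL$, then $L-L'$ is uniform.
Claims~\ref{claim:pair} and~\ref{claim:basis} therefore give
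\[
\frac{\E[X^2]}{(\E X)^2}\le\E_{L,L'}\,e^{td\,\theta(L-L')}\le\left(1+\frac kN\,e^t\right)^d.
\]
By the Cauchy--Schwarz inequality, $\Pr[X>0]\ge(\E X)^2/\E[X^2]$, and Claim~\ref{claim:kernel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Since $k\le2(k-1)$, the hypothesis on $q$ gives $\exp(q/(d(k-1)))\le N^{1/3}$.
As $k\le N^{1/3}$, the bound in Theorem~\ref{thm:main} is at least $(1+N^{-1/3})^{-d}\ge1-dN^{-1/3}$.
\end{proof}

The remaining remarks compare constants with earlier work and are not needed for either theorem.

\begin{remark}
For $0<\delta<1$, Theorem~\ref{thm:main} gives a $k$-sparse kernel vector with probability at least $1-\delta$ whenever
\[
q\le(k-1)\,d\,\log\frac{\delta N}{kd}.
\]
Taking $\delta=(k/N)^{1/4}$ yields the lower bound $\Omega(k\log k\log(N/k)/\log p)$ as soon as $N/k\ge d^2$.
This includes the range of $k$ treated in~\cite{BLLMR23}.
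\end{remark}

\begin{remark}\label{rem:rao}
Put $a=q/(k+\sqrt k)$ and $b=q\sqrt k/(k^2-k)$, so that $a+b=q/(k-1)$.
The technical form of Rao's result~\cite[Theorem~3]{R19} states that if
\begin{equation}\label{eq:rao}
a\le\left(\frac d2+1\right)\log\frac{N}{8k^3}+\log k,
\end{equation}
then the restricted isometry property fails with probability at least $Ce^{-2b-1}$, for a universal constant $C>0$.
(The second expression given there follows by substituting~\eqref{eq:rao} into $b=a/(\sqrt k-1)$.)

Suppose that $d\ge2$.
Then~\eqref{eq:rao} implies $0<a\le(d/2+1)\log(N/k^2)\le d\log(N/k^2)$, so $(k/N)e^{a/d}\le1/k$.
Theorem~\ref{thm:main} now gives the stronger bound
\[
\left(1+\frac{e^{b/d}}k\right)^{-d}\ge e^{-b}\left(1+\frac1k\right)^{-d}\ge e^{-b-1}.
\]
\end{remark}

\begin{remark}
When $d=1$, the argument of~\cite{R19} does not reach the constants in~\eqref{eq:rao}, since for large $N$ it calls for more lines than $\F_p^n$ contains.
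For completeness, we check that the statement still holds for the normalized matrix $M=q^{-1/2}A_Q$, by using the upper inequality in the restricted isometry property as well.

Let $\mu=q/k$, and let $Y_L$ be the number of $i$ with $r_i\in V_L^\perp$.
By Claim~\ref{claim:kernel}, $\|M\one_{V_L}\|_2^2/\|\one_{V_L}\|_2^2=Y_L/\mu$.
So the property fails for every $\eps$ if $Y_L=0$ or $Y_L\ge2\mu$.
Let $\rho$ be the probability of this event for one $L$.
Distinct lines meet only in $0$, so the $N/k$ binomial variables $Y_L$ are pairwise independent.
By the second moment method, the property fails with probability at least $\frac12\min(1,\rho N/k)$.

We claim that $\rho\ge c\exp(-2\mu/3-\mu/(k-1))$ for a universal $c>0$.
If $\mu\le1$, then $\rho\ge(1-1/k)^k\ge1/4$.
Otherwise let $j=\lceil2\mu\rceil\le q$.
Stirling's formula and $\log x\le x-1$ give, with $0\log0=0$,
\begin{align*}
-\log\Pr[Y_L=j]&\le j\log\frac j\mu+(q-j)\log\frac{q-j}{q-\mu}+\frac12\log j+O(1)\\
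&\le j\log\frac j\mu-(j-\mu)+\frac{(j-\mu)^2}{\mu(k-1)}+\frac12\log j+O(1)\\
&\le(2\log2-1)\mu+\frac{\mu}{k-1}+\frac12\log\mu+O(1).
\end{align*}
The claim follows because $2\log2-1<2/3$.
Finally, \eqref{eq:rao} gives $N/k\ge e^{2a/3}$, while $\mu\le a+b$ and $\mu/(k-1)\le b$.
Hence $\rho N/k\ge ce^{-2b}$, which proves the statement in Remark~\ref{rem:rao} for $d=1$.
\end{remark}

\end{document}
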